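\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\zk}{\mathcal{Z}_K}
\newcommand{\PT}{\prod(\mathcal{P}\cup\mathcal{T})}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\St}{\mathrm{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator*{\colim}{colim}

\title[Loop spaces of moment-angle complexes in arbitrary dimension]{Loop space decompositions of moment-angle complexes associated to simplicial complexes of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d$, we determine exactly which primes must be inverted for the loop space of the moment-angle complex of each $d$-dimensional simplicial complex to be a finite type product of spheres, loops on spheres, and indecomposable factors of looped wedges of Moore spaces. They are the primes $p\le d/2$, together with $2$ if $d=3$ and $3$ if $d=5$. This extends Stanton's theorem for $d=2$ to all dimensions. The method also shows that, at large primes, the loop space of any finite simply connected complex is stably a wedge of spheres and Moore spaces.
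\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex $K$ on $[m]$ and pointed $CW$-pairs $(X_i,A_i)$ determine a \emph{polyhedral product}
\[(\underline X,\underline A)^K=\bigcup_{\sigma\in K}\Big(\prod_{i\in\sigma}X_i\times\prod_{i\notin\sigma}A_i\Big)\subseteq\prod_{i=1}^mX_i.\]
The basic examples in toric topology are the \emph{moment-angle complex} $\zk=(D^2,S^1)^K$ and the \emph{Davis--Januszkiewicz space} $DJ_K=(\mathbb{C}P^\infty,*)^K$ (see \cite{BP}). This paper concerns product decompositions of $\Omega\zk$.

We use the notation of \cite{S2}. Put $\mathcal P=\{S^1,S^3,S^7\}\cup\{\Omega S^n\mid n\ge3,\ n\ne4,8\}$. Let $\mathcal T$ consist of the indecomposable factors of the loop spaces of finite wedges of Moore spaces $P^n(p^r)$ with $n\geq3$. Write $\prod\mathcal X$ for the spaces with the homotopy type of a finite type product of members of $\mathcal X$. After localisation, membership means being locally equivalent to such a product.

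It is known that $\Omega\zk\in\prod\mathcal P$ if $K$ is flag \cite{PT}, a skeleton of a flag complex \cite{S1}, or a triangulation of $S^2$ or $S^3$ \cite{ST}. Stanton \cite[Theorem 1.1]{S2} proved that $\Omega\zk\in\PT$ whenever $K$ is $2$-dimensional. For general $K$, Stanton and Vylegzhanin \cite{SV1} proved that $\Omega\zk$ is a product of spheres and loops on spheres away from a finite set of primes, which verifies Anick's conjecture \cite{A} for moment-angle complexes. Their set depends on $K$. It contains every torsion prime of $H_*(\Omega\zk;\mathbb Z)$, and these primes are unbounded even in dimension $2$.

We show that Stanton's decomposition, torsion included, exists in every dimension away from a set of primes depending only on the dimension, and we find the smallest such set. Define
\[\delta(2)=3,\qquad\delta(3)=5,\qquad\delta(p)=2p\ \text{ for }p\ge5,\qquad\Pi_d=\{p\mid\delta(p)\le d\}.\]
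Thus $\Pi_2=\emptyset$, $\Pi_3=\Pi_4=\{2\}$, $\Pi_5=\{2,3\}$, and $\Pi_d=\{p\mid p\le d/2\}$ for $d\ge6$.

\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:sharp} in the text]\label{thm:intro}
Let $d\geq0$.
\begin{enumerate}
\item If $K$ is a $d$-dimensional simplicial complex, then $\Omega\zk\in\PT$ after localising away from $\Pi_d$.
\item For each $p\in\Pi_d$ there is a $d$-dimensional simplicial complex $K$ such that $\Omega\zk\notin\PT$ after localising at $p$.
\end{enumerate}
\end{theorem}

For $d\le2$ this is Stanton's result, which we quote. Part (2) shows that its integral form is false in dimension $3$. The two exceptional cases, $(p,d)=(2,3)$ and $(3,5)$, are caused by torsion, and disappear in its absence.

\begin{theorem}[Corollary \ref{cor:torsionfree} in the text]
Let $K$ be a $d$-dimensional simplicial complex. Away from the primes $p\le d/2$ and the torsion primes of $H_*(\Omega\zk;\mathbb Z)$, we have $\Omega\zk\in\prod\mathcal P$. If $d=3$ and $H_*(\Omega\zk;\mathbb Z)$ has no $2$-torsion, then $\Omega\zk\in\PT$ integrally.
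\end{theorem}

McGibbon and Wilkerson \cite{MW} showed that the Steenrod algebra acts trivially on the loop cohomology of a rationally elliptic finite complex at almost all primes, and asked what happens for other finite complexes. Our main technical result settles this for the reduced powers.

\begin{theorem}[Corollary \ref{cor:finite} in the text]
Let $Z$ be a finite simply connected $CW$-complex, and let $p$ be an odd prime with $2p>\dim Z$. Then $\Sigma^\infty\Omega Z$ is $p$-locally a wedge of spheres and Moore spectra. In particular, $\St^k$ vanishes on $H^*(\Omega Z;\F_p)$ for all $k\ge1$.
\end{theorem}

This statement is stable, and does not prove Anick's conjecture for general $Z$.

The argument in \cite{S2} reduces to complexes for which $\zk$ is itself a wedge of spheres and Moore spaces. That is not possible in higher dimensions, so we work directly with the loop space. In Section \ref{sec:prelim} we equip $\Sigma^\infty_+\zk$ with a multigrading, relative to which its cells occupy a range governed by $d$ alone. Section \ref{sec:cobar} shows that the cobar construction on such a coalgebra is a wedge of Moore spectra. Sections \ref{sec:unstable} and \ref{sec:main} convert this into a product decomposition, and Section \ref{sec:sharp} constructs the examples for Theorem \ref{thm:intro}(2).

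\section{Preliminary results}\label{sec:prelim}

Simplicial complexes are finite and, unless stated otherwise, have no ghost vertices. We write $K_J$ for the full subcomplex on $J$ and $K^{(d)}$ for the $d$-skeleton. We call $K$ \emph{neighbourly} if any two vertices span an edge. For a prime $p$, put $q=2p-2$, and read $\St^1$ as $\Sq^2$ if $p=2$. The $p$-local stable stems vanish in degrees $0<k<q-1$, and the $(q-1)$-stem is $\mathbb Z/p$.

\subsection{Wedges of Moore spaces and Moore spectra}

Let $Y$ be a simply connected space or a bounded below spectrum, of finite type over a subring of $\mathbb Q$. We call $Y$ \emph{split} if it is equivalent to the wedge of the Moore spaces, or Moore spectra, $M(H_k(Y),k)$. Spheres count as Moore spaces here.

\begin{lemma}\label{lem:hurewicz}
$Y$ is split if and only if every Hurewicz map $\pi_k(Y)\to H_k(Y)$ to reduced homology has a section. Hence a retract of a split object is split, and $Y$ is split away from a finite set of primes $\Pi$ if it is split at each $p\notin\Pi$.
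\end{lemma}
\begin{proof}
A section is realised by a map $M(H_k(Y),k)\to Y$, and the wedge of these maps is a homology isomorphism. The converse is clear. Having a section passes to retracts, and is a local property of a map of finitely generated modules.
\end{proof}

At an odd prime, a smash product of split spectra is split (see \cite[Lemma 5.1]{S2}). We also need the following, which is \cite[Lemma 5.2(2),(3)]{S2}.

\begin{lemma}\label{lem:stanton}
If $W$ is a finite type wedge of simply connected spheres and Moore spaces, then $\Omega W\in\PT$. If $Y\in\PT$, then $\Sigma Y$ is a wedge of spheres, Moore spaces, and summands of suspended smash products of mod $2$ Moore spaces.\qed
\end{lemma}

A bounded below spectrum is \emph{$i$-connective} if its homology vanishes below degree $i$. For a $p$-local spectrum $T$ of finite type, $\dim T\le n$ means that $H_k(T;\F_p)=0$ for $k>n$. Equivalently, $T$ has a cell structure of dimension at most $n$.

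\begin{lemma}\label{lem:narrow}
Let $T$ be $p$-local, $i$-connective and of finite type, with $\dim T\le i+q$. If $\St^1$ vanishes on $H^i(T;\F_p)$, then $T$ is split.
\end{lemma}
\begin{proof}
Let $G$ be a cyclic summand of $H_i(T)$. The first homotopy group of $M(G,i)$ above degree $i$ is $\pi_{i+q-1}=\mathbb Z/p$. Its $k$-invariant lies in $H^{i+q}(\Sigma^iHG;\F_p)$, which is spanned by $\St^1$ of the bottom class. So the first obstruction to lifting $T\to\Sigma^iHG$ to $M(G,i)$ vanishes, and the others vanish for dimension reasons. We obtain a map $T\to M(H_i(T),i)$ which is an isomorphism on $H_i$. It has a section by the Hurewicz theorem. The complementary summand satisfies the hypotheses with $i+1$ in place of $i$, so we may iterate.
\end{proof}

\subsection{Graded spectra and the cobar construction}

Algebras, coalgebras and comodules in spaces or spectra are coherently associative, and limits and colimits are homotopy limits and colimits, as in \cite{L}.

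A \emph{graded spectrum} is a family $T=(T_\alpha)_{\alpha\in\N^m}$ of spectra. Smash products add multidegrees, and the sphere $\Sph$ has multidegree $0$. We identify $J\subseteq[m]$ with its characteristic vector. A cell or class of degree $k+|\alpha|$ in $T_\alpha$ is said to have \emph{level} $k$. \emph{The homotopy, homology, connectivity and dimension of a graded spectrum, and of its components, are always measured by level.} Signs in commutators are determined by the actual degrees. A graded spectrum is split if all its components are. Maps preserve multidegree, so Lemma \ref{lem:narrow} applies to graded spectra.

Let $C=\Sph\vee X$ be a coaugmented coalgebra in graded spectra, with $X$ the fibre of the counit. Fibres of maps of left $C$-comodules are formed in graded spectra, and the forgetful functor has right adjoint $C\wedge-$. For a comodule $T$, let
\[\Phi(T)=\operatorname{Tot}(C^{\wedge\bullet}\wedge T)\]
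be the cobar construction. The functor $\Phi$ is exact. The composite $\Phi(C\wedge M)\to C\wedge M\to M$ is an equivalence, because the cosimplicial object has an extra codegeneracy. The layers of the Tot tower are
\begin{equation}\label{eq:layers}
(\Sigma^{-1}X)^{\wedge s}\wedge T,\qquad s\ge0.
\end{equation}
In particular, if $X$ is $2$-connective and $T$ is $i$-connective, then $\Phi(T)$ is $i$-connective and $\Phi(T)\to T$ is an isomorphism on $H_i$.

The graded spectrum $\Phi(\Sph)$ is an algebra, naturally in $C$ \cite[\S5.2.2]{L}. If $m=0$ and $C=\Sigma^\infty_+Z$ for a finite simply connected complex $Z$, then the natural map
\begin{equation}\label{eq:EM}
\Sigma^\infty_+\Omega Z\longrightarrow\Phi(\Sph)
\end{equation}
is an equivalence. Indeed, the connectivity of the layers tends to infinity, so $H\mathbb Z\wedge-$ commutes with Tot, and the Eilenberg--Moore theorem applies.

\subsection{A graded model for \texorpdfstring{$\Omega\zk$}{the loop space}}

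We use the known fact that $\Sigma^\infty_+S^1$ is a trivial coaugmented coalgebra (compare \cite{HL}). To see it, note that a non-counital coalgebra structure on $\Sigma^\infty S^1$ is a map from the Stasheff operad to the coendomorphism operad. The former has one generating cell, of dimension $k-2$, in each arity $k\ge2$. The $k$-th space of the latter is $\Omega^\infty\Sigma^\infty S^{k-1}$, which is $(k-2)$-connected. So any two structures are equivalent.

Consequently $\Sigma^\infty_+S^1$ underlies the trivial graded coalgebra $A_i=\Sph\vee\Sigma\Sph$, whose second summand has multidegree $\{i\}$. Define
\[C(K)=\Sph\vee X(K)=\colim_{\sigma\in K}\ \bigwedge_{i\notin\sigma}A_i,\]
where the empty face is included and the maps are induced by counits. Let $E(K)=\Phi(\Sph)$ be the associated graded algebra. It is natural for inclusions of complexes, and $E(K)_J=E(K_J)_J$.

Let $\mathcal C(K)$ be the cellular chain coalgebra of $\zk$ \cite[\S4.5]{BP}. In multidegree $J$ it is the augmented simplicial chain complex of $K_J$, with a face $\sigma$ in level $|\sigma|$. Its coproduct is graded cocommutative, and sends $\sigma$ to $\sum\pm(\sigma\cap I)\otimes(\sigma\cap I')$, summed over all decompositions $J=I\sqcup I'$.

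\begin{proposition}\label{prop:model}
Let $K$ be a simplicial complex and let $\emptyset\ne J\subseteq[m]$.
\begin{enumerate}
\item $X(K)$ lies in non-zero squarefree multidegrees, and $X(K)_J\simeq\Sigma^{|J|+1}\Sigma^\infty|K_J|$.
\item $\bigvee_\alpha E(K)_\alpha\simeq\Sigma^\infty_+\Omega\zk$, and the projection $E(K)_J\to\Sigma^{-1}X(K)_J$ induces the homology suspension.
\item The chain algebra of $E(K)$ is the algebraic cobar construction on $\mathcal C(K)$.
\item $\Sigma^{-|J|}E(K)_J$ is the limit of a finite tower whose $s$-th layer, for $s\geq1$, is
\[\bigvee\Sigma^\infty|K_{I_1}|\wedge\dots\wedge|K_{I_s}|,\]
the wedge being over the ordered partitions of $J$ into $s$ non-empty blocks. If $K$ is neighbourly, then this layer is $s$-connective, so $E(K)_J$ is $1$-connective and $H_1(E(K)_J)\cong H_1(K_J)$.
\item The cofibre of $E(K^{(d)})\to E(K)$ is $(d+1)$-connective.
\end{enumerate}
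\end{proposition}
\begin{proof}
In multidegree $J$, the diagram defining $C(K)$ has value $\Sigma^{|J|}\Sph$ on faces disjoint from $J$, and is zero on the others. The poset of all faces is contractible, and the poset of faces meeting $J$ has the homotopy type of $|K_J|$. So the colimit is the $|J|$-fold suspension of the cofibre of $\Sigma^\infty_+|K_J|\to\Sph$. This proves (1), which is the stable form of the splitting in \cite{BBCG}.

Since $\zk\simeq\colim_\sigma\prod_{i\notin\sigma}S^1$, the coalgebra underlying $C(K)$ is $\Sigma^\infty_+\zk$. As $\zk$ is simply connected, forgetting the grading commutes with Tot, and (2) follows from \eqref{eq:EM}. For (3), model the counit of $H\mathbb Z\wedge A_i$ by the inclusion of the cellular chains of $S^1$ in those of $D^2$, with both positive-dimensional cells primitive. The resulting diagram of chain complexes is cofibrant, with colimit $\mathcal C(K)$. Parts (4) and (5) follow from (1) and \eqref{eq:layers}.
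\end{proof}

Part (3) has two standard consequences. First, with field coefficients, $H_*E(K*L)\cong H_*E(K)\otimes H_*E(L)$ as algebras. Second, let $B$ be a multigraded differential algebra, free over $\mathbb Z$ or $\F_p$. A \emph{twisting cochain} is a multigraded map $\theta\colon\mathcal C(K)\to B$ of degree $-1$, zero on the unit, with $d\theta+\theta d=\theta\cup\theta$. It induces an algebra map
\[\theta_*\colon H_*(E(K);\F_p)\to H_*(B\otimes\F_p),\]
which commutes with the Bockstein $\beta$ if $B$ is free over $\mathbb Z$.

\section{Splitting of the cobar construction}\label{sec:cobar}

In this section everything is localised at $p$. We resolve $\Sph$ by comodules which are cofree on Moore spectra, in the manner of Smith's geometric construction of the Eilenberg--Moore spectral sequence \cite{Sm}. Each syzygy has its cells in a range of bounded width, although $\Phi(\Sph)$ does not.

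\begin{theorem}\label{thm:cobar}
Let $C=\Sph\vee X$ be a coaugmented graded coalgebra, with $X$ finite, $2$-connective and split. Suppose that one of the following holds:
\begin{enumerate}
\item $p$ is odd and $\dim X\le q+1$;
\item $p\ge5$ and $\dim X\le q+2$;
\item $H_*(\Phi(\Sph))$ is torsion free and $\dim X\le q+2$.
\end{enumerate}
Then $\Phi(\Sph)$ is split.
\end{theorem}
\begin{proof}
Write $X=\bigvee_{k\ge2}X[k]$, where $X[k]$ is a graded Moore spectrum with homology in level $k$. Let $\rho\colon C\to C'=\Sph\vee X[2]$ be the projection. We construct finite $i$-connective comodules $T_i$, together with maps of graded spectra
\[g_i\colon T_i\to M_i:=M(H_i(T_i),i)\]
which are isomorphisms on $H_i$. Start with $T_0=M_0=\Sph$, and suppose the construction is complete up to $g_i$.

\emph{Step 1: the next comodule.} Let $f_i$ be the comodule map adjoint to $g_i$, and form the fibre sequence of comodules
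\begin{equation}\label{eq:syzygy}
\Sigma^{-1}C\wedge M_i\xrightarrow{\partial_i}T_{i+1}\longrightarrow T_i\xrightarrow{f_i}C\wedge M_i.
\end{equation}
Since $X$ is $2$-connective, $f_i$ is an isomorphism on $H_i$ and $H_{i+1}(C\wedge M_i)=0$. So $T_{i+1}$ is $(i+1)$-connective. Applying $\Phi$ gives a fibre sequence $\Phi(T_{i+1})\to\Phi(T_i)\to M_i$. Its middle term is $i$-connective and its second map is an isomorphism on $H_i$, so that map has a section. Therefore
\begin{equation}\label{eq:partial}
\Phi(\Sph)\simeq M_0\vee\dots\vee M_i\vee\Phi(T_{i+1}),
\end{equation}
and the last summand is $(i+1)$-connective. The theorem will thus follow if we can always construct $g_{i+1}$.

\emph{Step 2: dimensions.} We have $\dim M_i\le i+1$. In case (3), \eqref{eq:partial} shows that $M_i$ is a wedge of spheres, so $\dim M_i\le i$. Induction using \eqref{eq:syzygy} gives $\dim T_j\le j+q$ in cases (1) and (3), and $\dim T_j\le j+q+1$ in case (2), for all $j\le i+1$.

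\emph{Step 3: the next map.} Let $U$ be the fibre of $(\rho\wedge1)f_i\colon T_i\to C'\wedge M_i$. The induced map $T_{i+1}\to U$ has fibre $\Sigma^{-1}\bigvee_{k\ge3}X[k]\wedge M_i$, which is $(i+2)$-connective. So $U$ is $(i+1)$-connective and $H_{i+1}(T_{i+1})\cong H_{i+1}(U)$. We will show that $U$ is split, and define $g_{i+1}$ as the composite $T_{i+1}\to U\to M_{i+1}$. This choice ensures that
\begin{equation}\label{eq:factor}
g_{i+1}\partial_i\ \text{ factors through }\ \rho\wedge1\colon\Sigma^{-1}C\wedge M_i\to\Sigma^{-1}C'\wedge M_i.
\end{equation}
The dimension of $\Sigma^{-1}C'\wedge M_i$ is at most $i+3$, and at most $i+2$ in case (3). Hence $\dim U\le i+q$ in cases (1) and (3), and also in case (2) when $i=0$. In these cases $U$ is split by Lemma \ref{lem:narrow}.

\emph{Step 4: case (2) with $i\ge1$.} Now $q\ge8$ and $\dim U\le t:=i+1+q$. By Lemma \ref{lem:narrow}, it suffices to show that $\St^1$ vanishes on $H^{i+1}(U;\F_p)$. Put
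\[X^+=X[q+1]\vee X[q+2],\qquad Y=\Sigma^{-1}X^+\wedge M_{i-1}.\]
As $\dim T_{i-1}<t$, the map $\partial_{i-1}$ is onto in $H_t(-;\F_p)$. By the K\"unneth theorem, so is its restriction $Y\to T_i$. We claim that this restriction lifts to $U$.

The map $f_i\partial_{i-1}$ is a comodule map into a cofree comodule, so it equals $(1\wedge g_i\partial_{i-1})(\Delta\wedge1)$, where $\Delta$ is the coproduct of $C$. By \eqref{eq:factor} for $g_i$, the composite $(\rho\wedge1)f_i\partial_{i-1}$ therefore factors through $((\rho\wedge\rho)\Delta)\wedge1$. Consider
\[(\rho\wedge\rho)\Delta\colon X^+\longrightarrow\Sph\vee X[2]\vee X[2]\vee(X[2]\wedge X[2]).\]
Its first three components vanish by counitality. The cells of $X^+$ have level $q+1$ or $q+2$, and those of $X[2]\wedge X[2]$ have level $4$, $5$ or $6$. So the obstructions to a null homotopy of the last component lie in the stems from $q-5$ to $q-2$, which are zero. This proves the claim.

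Since $i+3<t$, the map $U\to T_i$ is injective on $H_t(-;\F_p)$. Hence the lift $Y\to U$ is onto in $H_t(-;\F_p)$, and so it is injective on $H^t(-;\F_p)$. But $H^{i+1}(Y;\F_p)=0$. By naturality, $\St^1$ vanishes on $H^{i+1}(U;\F_p)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $Z$ be a finite simply connected $CW$-complex and let $p$ be an odd prime with $2p>\dim Z$. Then $\Sigma^\infty\Omega Z$ is split at $p$, and $\St^k$ vanishes on $H^*(\Omega Z;\F_p)$ for all $k\geq1$.
\end{corollary}
\begin{proof}
The spectrum $\Sigma^\infty Z$ is $2$-connective of dimension at most $q+1$, so it is split by Lemma \ref{lem:narrow}. Apply Theorem \ref{thm:cobar}(1) with $m=0$, and \eqref{eq:EM}.
\end{proof}

\section{Preliminary decompositions of moment-angle complexes}\label{sec:unstable}

In this section we show that a stable splitting of $\Omega\zk$ yields a product decomposition. The stable equivalence in the next result is due to Dobrinskaya \cite{D}, who used configuration spaces. We give a proof because we need the additional statements. Write $Y^{\wedge\alpha}=Y_1^{\wedge\alpha_1}\wedge\dots\wedge Y_m^{\wedge\alpha_m}$.

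\begin{proposition}\label{prop:dob}
There are spaces $D(\alpha)$, for $\alpha\in\N^m$, and an equivalence
\[\bigvee_\alpha\Sigma^\infty D(\alpha)_+\wedge Y^{\wedge\alpha}\simeq\Sigma^\infty_+\Omega(\underline{\Sigma Y},*)^K\]
which is natural in the pointed connected spaces $Y_i$. For $\alpha\ne0$, the space $W_\alpha=\Sigma^{|\alpha|+1}D(\alpha)_+$ is $|\alpha|$-connected and has no homology above degree $2|\alpha|$. Moreover, $\Sigma\Omega(S^2,*)^K\simeq\bigvee_{\alpha\ne0}W_\alpha$.
\end{proposition}
\begin{proof}
Let $D$ be the colimit of the monoids $\N^\sigma\subseteq\N^m$, for $\sigma\in K$, taken in monoids in $\N^m$-graded spaces. Then $D(0)$ is a point. Objects $Y_1,\dots,Y_m$ of either spaces or spectra determine a monoidal functor $\alpha\mapsto Y^{\otimes\alpha}$ on $\N^m$, and hence a colimit-preserving monoidal functor on graded spaces. It sends $\N^\sigma$ to $\bigotimes_{i\in\sigma}\mathrm{Free}(Y_i)$, where $\mathrm{Free}$ denotes the free algebra. So there is a natural equivalence of algebras
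\begin{equation}\label{eq:D}
\coprod_\alpha D(\alpha)\otimes Y^{\otimes\alpha}\simeq\colim_{\sigma\in K}\ \bigotimes_{i\in\sigma}\mathrm{Free}(Y_i).
\end{equation}

Now let the $Y_i$ be pointed connected spaces. The functor $\Omega$ from pointed connected spaces to monoids preserves colimits, so $\Omega(\underline{\Sigma Y},*)^K$ is the colimit of the monoids $\prod_{i\in\sigma}\Omega\Sigma Y_i$. The maps $\coprod_nY_i^{\times n}\to\Omega\Sigma Y_i$ and \eqref{eq:D} then give a map of spaces
\[g\colon\coprod_\alpha D(\alpha)\times Y^{\times\alpha}\longrightarrow\Omega(\underline{\Sigma Y},*)^K.\]
Let $\iota\colon\Sigma^\infty Y_i\to\Sigma^\infty_+Y_i$ be the fibre of the augmentation. By the Bott--Samelson theorem, the composite $\mathrm{Free}(\Sigma^\infty Y_i)\to\mathrm{Free}(\Sigma^\infty_+Y_i)\to\Sigma^\infty_+\Omega\Sigma Y_i$ is an equivalence. As $\Sigma^\infty_+$ preserves colimits of algebras, \eqref{eq:D} for spectra shows that $\Sigma^\infty_+g\circ\bigvee_\alpha(1\wedge\iota^{\wedge\alpha})$ is an equivalence. This proves the first assertion.

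If every $Y_i=S^1$, then $\Sigma\iota$ is realised by a map of spaces $S^2\to\Sigma(S^1_+)\simeq S^2\vee S^1$. Apply this map to one coordinate at a time, and follow it by $\Sigma g$. The result is a homology isomorphism $\bigvee_{\alpha\ne0}W_\alpha\to\Sigma\Omega(S^2,*)^K$ of simply connected spaces, and so is an equivalence.

Finally, suppose that $\alpha\neq0$ and $H_k(D(\alpha))\ne0$. Take every $Y_i=S^N$, where $N>k+|\alpha|$. The Adams--Hilton model \cite{AH} of $(S^{N+1},*)^K$ has generators in degrees $N|\sigma|+|\sigma|-1$, for the non-empty faces $\sigma$. Hence $N|\alpha|+k=Nr+j$ for some $0\le j<r$. This forces $r\le|\alpha|$, so $j<N$, and therefore $k=j<r=|\alpha|$. The bound on the homology of $W_\alpha$ follows.
\end{proof}

The quotient map $(D^2,S^1)\to(S^2,*)$ factors through the pair $(PS^2,\Omega S^2)$. The space $(PS^2,\Omega S^2)^K$ is the homotopy fibre of $(S^2,*)^K\to(S^2)^m$, and this map has a section after looping. Also, $S^1$ is a retract of $\Omega S^2$. It follows that
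\begin{equation}\label{eq:retract}
\Omega\zk\to\Omega(S^2,*)^K\quad\text{has a left homotopy inverse.}
\end{equation}

\begin{lemma}\label{lem:desuspend}
If $\Sigma^\infty\Omega\zk$ is split at $p$, then so is the space $Y=\Sigma\Omega\zk$.
\end{lemma}
\begin{proof}
By \eqref{eq:retract} and Proposition \ref{prop:dob}, $Y$ is a retract of $\bigvee W_\alpha$. Compose a section $H_k(Y)\to\pi_k^s(Y)$ with the map to $\bigoplus_\alpha\pi_k^s(W_\alpha)$, and discard the components with $2|\alpha|<k$. This does not alter the Hurewicz image, since $H_k(W_\alpha)=0$ for those $\alpha$. For the remaining $\alpha$, Freudenthal's theorem gives $\pi_k(W_\alpha)\cong\pi_k^s(W_\alpha)$. Composing with the retraction gives a section $H_k(Y)\to\pi_k(Y)$, and Lemma \ref{lem:hurewicz} applies.
\end{proof}

The next lemma is needed only for the example in Section \ref{subsec:three}.

\begin{lemma}\label{lem:unstable}
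Let $p$ be odd and $J\subseteq[m]$. Then $\St^a$ vanishes on $H^k(E(K)_J;\F_p)$ if $k<2a$.
\end{lemma}
\begin{proof}
We may assume that $J=[m]$. By \eqref{eq:retract}, $H_*(E(K)_{[m]};\F_p)$ embeds in the homology of $\bigvee_\alpha\Sigma^{|\alpha|}D(\alpha)_+$, compatibly with Steenrod operations. The self-map which collapses coordinate $v$ to the basepoint is zero on the former. On the latter it is the projection to the summands with $\alpha_v=0$. So the image lies in the summands with all $\alpha_v\ge1$, and these are $m$-fold suspensions of spaces. The claim now follows from instability.
\end{proof}

The following uses the link--deletion pushout, which is familiar from \cite{GT}.

\begin{lemma}\label{lem:product}
There is an equivalence $\Omega\zk\simeq\prod_{v=1}^m\Omega R_v$, where each $R_v$ is a simply connected retract of $\Sigma\Omega\zk$.
\end{lemma}
\begin{proof}
Let $L$ be the link of a vertex $v$, regarded as a complex on $[m]\setminus v$, possibly with ghost vertices. Then
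\[\zk=(\Z_{K\setminus v}\times S^1)\cup_{\Z_L\times S^1}(\Z_L\times D^2).\]
Let $F$ be the homotopy fibre of $\Z_L\to\Z_{K\setminus v}$. By Mather's cube lemma, the homotopy fibre of the projection $\zk\to\Z_{K\setminus v}$ is the pushout of the projections $S^1\leftarrow F\times S^1\to F$, namely $R_v=\Sigma^2F$. The projection has a section, so $\Omega\zk\simeq\Omega\Z_{K\setminus v}\times\Omega R_v$. Being a suspension, $R_v$ is a retract of $\Sigma\Omega R_v$, and hence of $\Sigma\Omega\zk$. Now induct on $m$.
\end{proof}

\section{Loop spaces of moment-angle complexes associated to \texorpdfstring{$d$}{d}-dimensional simplicial complexes}\label{sec:main}

We begin with the stable statement. The reduction to neighbourly complexes in its proof follows \cite[Theorem 5.5]{S2} and \cite[Section 3]{SV2}.

\begin{proposition}\label{prop:stable}
Let $\dim K\le d$. Then $\Sigma^\infty\Omega\zk$ is split at $p$ in each of the following cases:
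\begin{enumerate}
\item[(a)] $p$ is odd and $d<\delta(p)$;
\item[(b)] $d<2p$ and $H_*(\Omega\zk;\mathbb Z)$ has no $p$-torsion.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $K$ is neighbourly. For $J\ne\emptyset$, the space $|K_J|$ is connected and has dimension at most $1+q$, and $\St^1$ vanishes on $H^1$ of any space. By Lemma \ref{lem:narrow} and Proposition \ref{prop:model}(1), $X(K)$ is $2$-connective and split, with $\dim X(K)\le d+1\le q+2$. In case (a) with $p=3$ we have $d+1\le5=q+1$. So Theorem \ref{thm:cobar} applies in every case, and $E(K)$ is split.

For general $K$, induct on $m$. The hypotheses pass to full subcomplexes, since $\Z_{K_J}$ is a retract of $\zk$. As $\Omega DJ_K\simeq(S^1)^m\times\Omega\zk$, we may work with $DJ_K$. Suppose that $u$ and $v$ are not adjacent, and put $L=K\setminus\{u,v\}$. Then $DJ_K=DJ_{K\setminus u}\cup_{DJ_L}DJ_{K\setminus v}$. Let $G_u$ and $G_v$ be the homotopy fibres of the retractions of $DJ_{K\setminus u}$ and $DJ_{K\setminus v}$ onto $DJ_L$. By the cube lemma, the retraction $DJ_K\to DJ_L$ has fibre $G_u\vee G_v$. Ganea's decomposition of a looped wedge gives
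\[\Omega DJ_K\simeq\Omega DJ_L\times\Omega G_u\times\Omega G_v\times\Omega\Sigma(\Omega G_u\wedge\Omega G_v).\]
The first three factors are retracts of $\Omega DJ_{K\setminus u}$ or $\Omega DJ_{K\setminus v}$. By induction they are stably split at $p$, and in case (b) they are stably wedges of spheres. By the James splitting, $\Sigma^\infty\Omega DJ_K$ is a wedge of smash products of their suspension spectra. It is therefore split.
\end{proof}

\begin{theorem}\label{thm:general}
Let $\dim K\le d$, and let $\Pi$ be a finite set of primes such that each $p\notin\Pi$ satisfies (a) or (b) above. Then, away from $\Pi$, the space $\Omega\zk$ is a product of $m$ loop spaces of finite type wedges of simply connected spheres and Moore spaces. In particular, $\Omega\zk\in\PT$ away from $\Pi$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:stable} and Lemma \ref{lem:desuspend}, $\Sigma\Omega\zk$ is split at each $p\notin\Pi$. By Lemma \ref{lem:hurewicz}, its retracts $R_v$ from Lemma \ref{lem:product} are split away from $\Pi$. The last assertion follows from Lemma \ref{lem:stanton}.
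\end{proof}

\begin{theorem}\label{thm:main}
If $K$ is $d$-dimensional, then $\Omega\zk\in\PT$ away from $\Pi_d$.
\end{theorem}
\begin{proof}
If $d\ge3$, then $2\in\Pi_d$, so every $p\notin\Pi_d$ satisfies (a) and Theorem \ref{thm:general} applies. For $d\le2$, the integral statement is proved in \cite{S1} and \cite[Theorem 1.1]{S2}.
\end{proof}

\begin{corollary}\label{cor:torsionfree}
Let $K$ be $d$-dimensional. Away from the primes $p\le d/2$ and the torsion primes of $H_*(\Omega\zk;\mathbb Z)$, we have $\Omega\zk\in\prod\mathcal P$. If $d=3$ and $H_*(\Omega\zk;\mathbb Z)$ has no $2$-torsion, then $\Omega\zk\in\PT$ integrally.
\end{corollary}
\begin{proof}
There are finitely many torsion primes by \cite{SV1}. In the first statement, (b) holds at all remaining primes. The $R_v$ are then split with torsion free homology, so they are wedges of spheres, and the Hilton--Milnor theorem applies. In the second statement, (b) holds at $2$ and (a) holds at all odd primes, so we may take $\Pi=\emptyset$.
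\end{proof}

\section{Failure of the decomposition at the primes in \texorpdfstring{$\Pi_d$}{Pi}}\label{sec:sharp}

In this section (co)homology has coefficients in $\F_p$ unless stated otherwise. We write $\Sq^k_*$ and $\St^k_*$ for the duals of the Steenrod operations. They preserve multidegree and satisfy the Cartan formula in $H_*E(K)$.

\begin{lemma}\label{lem:obstruction}
Suppose that $\Omega\zk\in\PT$ after localising at $p$, and let $L$ be a full subcomplex of $K$. If $p$ is odd, then $E(L)$ is split at $p$. If $p=2$, then $\operatorname{im}\Sq^2_*\cap\ker\beta\subseteq\operatorname{im}\beta$ in $H_*E(L)$.
\end{lemma}
\begin{proof}
Both conclusions pass to retracts, so we may take $L=K$ and apply Lemma \ref{lem:stanton}. For $p=2$, note that $\Sq^2_*$ vanishes on spheres and Moore spaces, while $\ker\beta=\operatorname{im}\beta$ on a summand of a smash product of mod $2$ Moore spaces.
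\end{proof}

\subsection{The prime 2 in dimension 3}

Let $Q_1$ be a wedge of two circles $a$ and $a'$, with a $2$-cell $e_1$ attached along $(aa')^2$. For $i=2,3$, let $Q_i=\mathbb RP^2$, with $1$-cell $x_i$ and $2$-cell $e_i$. Put $x_1=a+a'$, so that $de_i=2x_i$ for all $i$.

Triangulate $Q_i$ so that each of the named circles has three edges, and then add all missing edges. This gives a neighbourly $2$-dimensional complex $K_i$ on a set $V_i$. Choose a cellular map $|K_i|\to Q_i$ which is homotopic to the identity on $Q_i$ and carries each named circle to itself.

Let $\Gamma$ be the graph on $V_1$ consisting of the circle $a$ and isolated vertices, and define $\Gamma'$ in the same way using $a'$. Let $G_i$ be the complete graph on $V_i$. Define a $3$-dimensional complex by
\[K=K_1\cup K_2\cup K_3\cup(\Gamma*G_3)\cup(\Gamma'*G_2)\cup(G_2*G_3).\]

\begin{proposition}\label{prop:two}
There is a class in $H_*(E(K);\F_2)$ which lies in $\operatorname{im}\Sq^2_*\cap\ker\beta$ but not in $\operatorname{im}\beta$.
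\end{proposition}
\begin{proof}
By Proposition \ref{prop:model}(4), the circles define classes $a,a',x_i$ in the groups $H_1(E(K)_{V_i})$. Since $2x_i=0$ integrally, there are classes $\hat e_i\in H_2(E(K)_{V_i})$ with $\beta\hat e_i=x_i$. We have $\Sq^2_*\hat e_i=0$ by connectivity.

The graphs $\Gamma$, $\Gamma'$, $G_2$ and $G_3$ are shifted, so their moment-angle complexes are wedges of spheres \cite{GT} and have surjective homology suspension. Hence $a$, $a'$, $x_2$ and $x_3$ come from $E(\Gamma)$, $E(\Gamma')$, $E(G_2)$ and $E(G_3)$ respectively. The three joins in $K$ then give
\begin{equation}\label{eq:relations}
[a,x_3]=[a',x_2]=[x_2,x_3]=0.
\end{equation}
Put
\[w=\Sq^2_*[[\hat e_1,\hat e_2],\hat e_3]=[[\hat e_1,x_2],x_3]+[[x_1,\hat e_2],x_3]+[[x_1,x_2],\hat e_3].\]
By \eqref{eq:relations}, $\beta w=[[a,x_2],x_3]+[[a',x_2],x_3]=0$. It remains to show that $w\notin\operatorname{im}\beta$.

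Let $B$ be the differential algebra over $\mathbb Z$ generated by $a,a',x_2,x_3$ in level $1$ and $e_1,e_2,e_3$ in level $2$, subject to \eqref{eq:relations}, with $de_i=2x_i$. The cells of $Q_i$ have multidegree $V_i$, and we call them letters of index $i$. The group $B$ is free, with one basis element for each word modulo the three permitted interchanges of adjacent letters.

Define $\theta\colon\mathcal C(K)\to B$ in multidegree $V_i$ by the reduced chain map of $|K_i|\to Q_i$, with the usual suspension signs, and let $\theta=0$ in other multidegrees. Then $d\theta+\theta d=0$. The only possibly non-zero values of $\theta\cup\theta$ are $\pm[\theta\sigma,\theta\tau]$, where $\sigma\subseteq V_i$ and $\tau\subseteq V_j$ are edges whose union lies in one of the three joins. These vanish by \eqref{eq:relations}. So $\theta$ is a twisting cochain, and we obtain an algebra map $\theta_*\colon H_*E(K)\to B/2$ commuting with $\beta$. On $B/2$, the Bockstein is the derivation with $\beta e_i=x_i$. The map $\theta_*$ sends $a,a',x_i$ to the elements of the same names, and hence $\theta_*\hat e_i=e_i$.

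Let $\lambda\colon B/2\to\F_2$ be the sum of the coefficients of the six basis elements
\[x_2e_1x_3,\quad e_2ax_3=e_2x_3a,\quad x_2ae_3,\quad e_2x_3a',\quad x_2e_3a,\quad x_2e_3a'.\]
Exactly the first three occur in $\theta_*w$, so $\lambda(\theta_*w)=1$. If $w\in\operatorname{im}\beta$, then $\theta_*w$ is a sum of terms $\beta u$, where $u$ is a word with one letter of each index, exactly two of them among the $e_i$. Every word representing one of the six elements begins with a letter of index $2$. So $\lambda(\beta u)=0$ unless $u$ is one of
\[e_2e_1x_3,\quad x_2e_1e_3,\quad e_2ae_3,\quad e_2x_3e_1,\quad x_2e_3e_1,\quad e_2e_3a,\quad e_2e_3a',\quad e_2a'e_3.\]
For each of the first seven, $\beta u$ contains exactly two of the six elements, and for the last it contains none. Thus $\lambda(\beta u)=0$ always, and $w\notin\operatorname{im}\beta$.
\end{proof}

\subsection{Odd primes in dimension \texorpdfstring{$2p$}{2p}}

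Let $p$ be odd. A non-trivial operation in $H^*(K)$ need not survive to the loop space. The next lemma gives a condition under which it does, by an argument in the spirit of the nilpotent filtration of unstable modules \cite{Sc}. For a class $u$ of degree $2j$, write $\varphi u=\St^ju$.

\begin{lemma}\label{lem:survive}
Let $Y$ be the limit of a finite tower of spectra $\dots\to Y_2\to Y_1$. Suppose that for $s\ge2$ the fibre $L_s$ of $Y_s\to Y_{s-1}$ is $(s-1)$-connective, and that $H^*(L_s)$ is an unstable module. If $u\in H^{2j}(Y_1)$, with $j\geq1$, satisfies $\varphi^{2j}u\ne0$, then $u$ has non-zero image in $H^{2j}(Y)$.
\end{lemma}
\begin{proof}
A class in $H^{2k}(Y_{s-1})$ which vanishes on $Y_s$ comes from $H^{2k-1}(L_s)$, so it is annihilated by $\St^k$. Thus if $\varphi^ru$ vanishes on $Y_s$, then $\varphi^{r+1}u$ vanishes on $Y_{s-1}$. If $u$ vanishes on $Y$, then it vanishes on $Y_{2j}$, because the fibre of $Y\to Y_{2j}$ is $2j$-connective. It follows that $\varphi^{2j-1}u=0$, a contradiction.
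\end{proof}

\begin{proposition}\label{prop:odd}
There is a $2p$-dimensional complex $K$ such that $E(K)$ is not split at $p$.
\end{proposition}
\begin{proof}
Let $L$ be a triangulation of $\mathbb CP^n$ on $[m]$, where $n=p^{2p+1}$, with all missing edges added. Let $x$ generate $H^2(L)$. Then $\varphi^{2p}(x^p)=x^n\ne0$. By Lemma \ref{lem:survive}, applied to the tower in Proposition \ref{prop:model}(4), the class $\St^1x=x^p$ has non-zero image in $H^{2p}(E(L)_{[m]})$. By Proposition \ref{prop:model}(5), it remains non-zero for $K=L^{(2p)}$. But $\St^1$ vanishes on a split spectrum.
\end{proof}

\subsection{The prime 3 in dimension 5}\label{subsec:three}

Here $p=3$. The example exploits the failure of the Jacobi identity in mod $3$ homotopy (compare \cite{N}).

Let $Q$ be a triangulated lens space with fundamental group $\mathbb Z/3$ and vertex set $V$, with all missing edges added. Let $\xi$ be a $1$-cocycle which restricts to a generator on the lens space, and let $y=\beta[\xi]$. We take the dimension so large that $y^{3^{14}}\ne0$. Let $K_1,K_2,K_3$ be copies of $Q$ on disjoint sets $V_1,V_2,V_3$, and write $\sigma_i$ for the copy of $\sigma\in Q$ in $K_i$. Regarding $V_i$ as a discrete complex, define
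\[N_{ij}=(K_i*V_j)\cup(V_i*K_j)\cup\bigcup_{\sigma\in Q}\sigma_i*\sigma_j,\qquad L=N_{12}\cup N_{13}\cup N_{23}.\]
The complex $L$ is neighbourly, and $K_i$ and $N_{ij}$ are full subcomplexes of it.

Write $N=N_{12}$, and call a set of vertices \emph{mixed} if it meets both $V_1$ and $V_2$. The mixed faces of $N$ correspond to the cells of
\[Z=(Q\times V)\cup(V\times Q)\cup\Lambda\subseteq Q\times Q,\qquad\Lambda=\bigcup_{\sigma\in Q}\sigma\times\sigma,\]
and $|N|$ is the double mapping cylinder of $Q\leftarrow Z\to Q$. Let $u_j\in H^{4j+1}(N)$ be the Mayer--Vietoris coboundary of $y^j\times y^j\in H^{4j}(Z)$. Then $\St^{2j}u_j=u_{3j}$.

\begin{lemma}\label{lem:N}
The following hold:
\begin{enumerate}
\item $H_1(N;\mathbb Z)=0$, and $\widetilde H^*(N_I)$ is the suspension of an unstable module for each mixed set $I$;
\item $u_j\ne0$ if $j\geq1$ and $y^{2j}\ne0$;
\item the join cocycle $\xi*\xi$ on $N$ is the coboundary of a cochain $\eta$ supported on mixed triangles.
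\end{enumerate}
\end{lemma}
\begin{proof}
For mixed $I$, the complex $N_I$ is a double mapping cylinder which contains a cone on each of its ends. So its Mayer--Vietoris coboundary is onto in reduced cohomology, and dually its boundary map is injective in reduced integral homology. Since $Z$ is connected, (1) follows.

If $u_j=0$, then $y^j\times y^j=b\times1+1\times b'$ on $Z$ for some $b,b'$. Restricting to the slices $Q\times v$ and $v\times Q$ gives $b=b'=0$. Restricting to the diagonal then gives $y^{2j}=0$. This proves (2).

For (3), we must show that $\xi\times\xi$ is a coboundary on $Z$. The two projections $\Lambda\to Q$ are homotopic and $[\xi]^2=0$, so $\xi\times\xi$ is the coboundary of a cellular cochain $\eta$ on $\Lambda$. The cochain $\xi\times\xi$ vanishes on every slice, and each slice meets $\Lambda$ in a closed vertex star. On this star $\eta$ is a cocycle, hence a coboundary, so it extends to a cocycle on the slice. Distinct slices share no edges, so these extensions define $\eta$ on all of $Z$.
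\end{proof}

\begin{lemma}\label{lem:commute}
There are classes $e_i\in H_2(E(L)_{V_i})$ such that $\langle y,e_i\rangle\ne0$, and $[e_i,e_j]=0$ in $H_*E(L)$ for $i\ne j$.
\end{lemma}
\begin{proof}
Put $E_i=E(K_i)_{V_i}$, and let $G_i$ be the image of $\St^1_*\colon H_6(E_i)\to H_2(E_i)$. Consider the fibre of the map from $E_i$ to the first layer of its tower. Its $H^2$ is pulled back from the second layer, where it is spanned by external products of two classes of degree $1$. So $\St^1$ vanishes on it. Hence $\St^1_*$ vanishes on the kernel of $H_6(E_i)\to H_6(Q)=\F_3$. Thus $\dim G_i\le1$, and since $\St^1y=y^3$, any non-zero element of $G_i$ pairs non-trivially with $y$. By symmetry, it remains to show that $G_1$ and $G_2$ are non-zero and commute in $H_*E(N)$.

Let $E=E(N)_{V_1\cup V_2}$. Let $E'$ be the component in the same multidegree of the cobar construction on $\Sph\vee X(K_1)\vee X(K_2)$, the coproduct of the coaugmented coalgebras $C(K_1)$ and $C(K_2)$. Then $H_*(E')$ is a component of the free product of $H_*E(K_1)$ and $H_*E(K_2)$. On the layers in Proposition \ref{prop:model}(4), the map $E'\to E$ is the inclusion of the summands with no mixed block.

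Desuspend the cofibre $E/E'$ once, and grade by level. The result has a tower with first stage $\Sigma^{-1}\Sigma^\infty|N|$, and by Lemma \ref{lem:N}(1) this tower satisfies the hypotheses of Lemma \ref{lem:survive}. In the first stage, $u_3$ has degree $12$, and $\varphi^{12}u_3=u_{3^{13}}\ne0$ by Lemma \ref{lem:N}(2). Therefore there is a class $z\in H_{13}(E/E')$ with
\[\langle u_1,\St^2_*z\rangle=\langle u_3,z\rangle\ne0.\]
Up to sign, $u_1$ is the product in $H^*(\Z_N)$ of the copies of $y$ in multidegrees $V_1$ and $V_2$. The cohomology suspension annihilates products, so $u_1$ vanishes on $E$. Hence $\St^2_*z$ does not come from $H_5(E)$. It follows that
\[r=\partial\St^2_*z=\St^2_*\partial z\in H_4(E')\]
is non-zero and maps to zero in $H_4(E)$.

Write $\partial z$ as a sum of words $w_1\cdots w_l$, with $l\ge2$, whose factors have non-zero multidegree and lie alternately in $H_*E(K_1)$ and $H_*E(K_2)$. Then $r$ is a sum of words $\St^{a_1}_*w_1\cdots\St^{a_l}_*w_l$ with $\sum a_t=2$. By Proposition \ref{prop:model}(4) and Lemma \ref{lem:unstable}, a non-zero factor $\St^{a_t}_*w_t$ has level at least $\max(1,2a_t)$. The total level is $4$, so $l=2$, $a_1=a_2=1$, and both factors have level $2$. Thus $r\in G_1G_2\oplus G_2G_1$.

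In particular, $G_1$ and $G_2$ have non-zero generators $e_1$ and $e_2$. As $N\subseteq K_1*K_2$, the class $r$ maps to zero in $H_*E(K_1)\otimes H_*E(K_2)$. It is therefore a non-zero multiple of $[e_1,e_2]$, and so $[e_1,e_2]=0$ in $H_4(E)$.
\end{proof}

\begin{proposition}\label{prop:three}
For $K=L^{(5)}$, the spectrum $E(K)$ is not split at $3$.
\end{proposition}
\begin{proof}
Localise at $3$. By Proposition \ref{prop:model}(5), $E(K)\to E(L)$ is a homology isomorphism through level $4$. So the classes $e_i$ and the relations $[e_i,e_j]=0$ lift to $E(K)$.

Let $B$ be the free $\F_3$-algebra on classes $t_i$ of level $1$ and multidegree $V_i$, with zero differential. Let $\xi_i$ and $\eta_{ij}$ be the copies of $\xi$ and $\eta$ in multidegrees $V_i$ and $V_i\cup V_j$. For suitable signs,
\[\theta=\sum_i\xi_i\,t_i+\sum_{i<j}\pm\eta_{ij}\,[t_i,t_j]\]
is a twisting cochain on $\mathcal C(K)$. Indeed, the required identity in multidegree $V_i\cup V_j$ is Lemma \ref{lem:N}(3). In multidegree $V_1\cup V_2\cup V_3$ it holds because no face meets all three sets. Since $\langle\xi,\beta e_i\rangle=\pm\langle y,e_i\rangle\ne0$, we have $\theta_*(\beta e_i)=\pm t_i$. Hence the six products of $\beta e_1,\beta e_2,\beta e_3$ in the different orders are linearly independent.

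Let $M=\Sph/3$. By a theorem of Toda \cite{T} (see also \cite[Theorem 2]{O}), $M$ has a unital multiplication, and it is not homotopy associative. Now $\pi_1M=\pi_2M=0$, and $\pi_3M=\mathbb Z/3$ is generated by $\alpha_1$ on the bottom cell. So the associator $M^{\wedge3}\to M$ is the pinch map to the top cell followed by $\pm\alpha_1$.

The map $M\to H\F_3$ is multiplicative and has $3$-connective fibre. As $E(K)_{V_i}$ is $1$-connective, $e_i$ lifts to a class $f_i\in\pi_2(E(K)_{V_i}\wedge M)$. By Lemma \ref{lem:N}(1) and Proposition \ref{prop:model}(4), $E(K)_{V_i\cup V_j}$ is $2$-connective. Its mod $3$ Hurewicz map is therefore injective in level $4$, and so $[f_i,f_j]=0$ for $i\ne j$.

In any graded ring, associative or not, the Jacobi sum of three elements is a signed sum of their six associators. For $f_1,f_2,f_3$ the Jacobi sum is zero. Let $b_i\in\pi_1(E(K)_{V_i})$ be the Bockstein of $f_i$. Since $E(K)$ is associative, the associator of $f_i,f_j,f_k$ is the mod $3$ reduction of $\pm\alpha_1b_ib_jb_k$. Hence
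\[\alpha_1b\in3\pi_6E(K),\qquad\text{where }b=\sum_{\{i,j,k\}=\{1,2,3\}}\pm b_ib_jb_k\in\pi_3E(K).\]
By the linear independence above, $b$ has non-zero Hurewicz image mod $3$. If $E(K)$ were split, there would be a map from $E(K)_{V_1\cup V_2\cup V_3}$ to a suspension of $M$ taking $b$ to the bottom cell. This would give $\alpha_1\in3\pi_3M=0$, a contradiction.
\end{proof}

\subsection{Conclusion of proof}

\begin{theorem}\label{thm:sharp}
For each $p\in\Pi_d$ there is a $d$-dimensional simplicial complex $K$ such that $\Omega\zk\notin\PT$ after localising at $p$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:two}, \ref{prop:three} or \ref{prop:odd}, according as $p=2$, $p=3$ or $p\ge5$, gives a complex of dimension $\delta(p)\le d$ which violates the conclusion of Lemma \ref{lem:obstruction}. Let $K$ be its disjoint union with a $d$-simplex.
\end{proof}

\end{document}
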